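# TUNNELING OF DOMAIN WALLS IN THE TRANSVERSE ISING CHAIN BEYOND FIRST ORDER IN THE FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the width of the lowest domain-wall band of the spin $S$ Ising chain with exchange $J$ in a transverse field $H/(2S)$. The results are rigorous. They hold for all large $S$ and small $h=H/J$, with no relation between the two, uniformly in the length of the chain. The band is isolated and has a cosine dispersion. Its width is the first-order value $H2^{1-2S}$ of Henkel, Harris and Cieplak, multiplied by an explicit function $F(hS^2)$, up to a controlled error. The first-order value is asymptotically correct only if $hS^2\to0$. At fixed $h$ it is too small by a factor exponential in $S$: the tunneling exponent is $2\ln2-\kappa\sqrt h+O(h\ln(1/h))$, where $\kappa$ is given by a variational principle.

## I. INTRODUCTION

A domain wall in a chain of large spins is pinned by the lattice and moves between sites by tunneling. The resulting band width sets the scale on which the wall responds to temperature and disorder. The simplest model of this effect is

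$$\mathcal H=-\frac{H}{2S}\sum_nS_x(n)-\frac{J}{2S^2}\sum_nS_z(n)S_z(n+1).\tag{1}$$

Mikeska, Miyashita and Ristow [1] found that its one-wall states form narrow sub-bands. Henkel, Harris and Cieplak [2] obtained the width $H2^{1-2S}$ of the lowest one by first-order degenerate perturbation theory. Ivanov and Mikeska [3] treated finite fields through a collective coordinate in a fitted pinning potential, and related semiclassical theories exist for other chains [4]. Rigorous tunneling asymptotics are known for a fixed number of degrees of freedom [5], and uniformly in that number for a different double-well model [6]. We know of no controlled calculation of the large-spin band width of Eq. (1) beyond first order.

Such a calculation is needed. The states omitted in Ref. [2] begin only $J/(2S^2)$ above the degenerate manifold, while the barrier has height $H/2$. The ratio of these energies is $hS^2$, which is large in the semiclassical limit however weak the field. We sum the effect of these states and bound everything else.

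Section II states the results, and Sec. III analyzes the function $F$. In Sec. IV we study a wall confined to one site. Section V evaluates the hopping matrix element, Sec. VI derives the spectrum, and Sec. VII is a summary.

## II. DEFINITION OF THE MODEL AND RESULTS

Set $J=1$, $N=2S$, $X_n=S_x(n)/S$ and $y_n=S_z(n)/S$. We impose a wall by the antiperiodic condition $y_{n+L}=-y_n$, which gives it an exact momentum $k\in(\pi/L)\mathbb Z_{2L}$. Up to a constant,

$$\mathcal H=\sum_{n=1}^L\Big(U_n-\frac h2X_n\Big),\qquad U_n=\tfrac12(1-y_ny_{n+1}).\tag{2}$$

We write

$$g=hS^2,\qquad G=1+\sqrt g,\qquad \bar h=h+S^{-2},\qquad \rho=N\bar h\ln(1/\bar h).$$

Thus $\bar h$ is comparable to $G^2/N^2$.

When the wall moves from site 0 to site 1, the relevant integers are $a=S(1+y_1)$ and $b=S(1-y_0)$. If all other spins are fully polarized, the exchange energy is $1+ab/(2S^2)$. First-order theory keeps only the states with $ab=0$.

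Consider instead all lattice paths in the quadrant that come down the $b$ axis, take steps $a\to a+1$ or $b\to b-1$, and leave along the $a$ axis. These are the boundaries of Young diagrams. Define

$$F(g)=\sum_{\rm paths}\ \prod_{(a,b)\in\,{\rm path}}\frac1{1+ab/g}.\tag{3}$$

**Theorem 1.** *There are absolute constants $h_0,L_0,c>0$ such that the following holds for $h>0$, $\bar h\le h_0$ and $L\ge L_0$. The lowest $2L$ levels consist of one level $E(k)$ for each momentum, and they lie at least $cH/S$ below all other levels. With $\lambda$ and $t$ independent of $k$,*

$$E(k)=\lambda-2t\cos k+O(te^{-cS}),\tag{4}$$

$$4t=H\,2^{1-2S}\,F(hS^2)\,e^{O(\rho)}.\tag{5}$$

*The implied constants are absolute.*

**Theorem 2.** *The function $F$ is finite and increasing, and $F(g)=1+g+O(g^2)$ for small $g$. As $g\to\infty$, $g^{-1/2}\ln F(g)$ tends to*

$$\kappa=\sup\int\Big[(\alpha+\beta)\ln\frac{\alpha+\beta}{1+ab}-\alpha\ln\alpha-\beta\ln\beta\Big]ds.\tag{6}$$

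*The supremum is over Lipschitz curves $(a(s),b(s))$ from the $b$ axis to the $a$ axis with $\alpha=\dot a\ge0$ and $\beta=-\dot b\ge0$. One has $1.6<\kappa\le4e^{-1/2}$.*

Equation (5) is asymptotically exact, prefactor included, whenever $\rho\to0$. This covers every fixed value of $hS^2$. At fixed $h<h_0$ and $S\to\infty$, the theorems give

$$-\frac1S\ln\frac tH=2\ln2-\kappa\sqrt h+O\big(h\ln(1/h)\big)+o(1).\tag{7}$$

In the proofs we first fix a small absolute number $\delta$ and then take $h_0$ small. Until Sec. VI, the constants $C,c>0$ do not depend on $\delta$. We put $A=\lfloor\delta N\rfloor$ and work in the $S_z$ basis, where $\mathcal H$ has nonpositive off-diagonal elements. The state $S_x=S$ has amplitudes $\Phi(b)=2^{-N/2}\binom Nb^{1/2}$.

## III. THE CROSSOVER FUNCTION

### A. Poisson Representation

Let $f(a,b)$ be the sum in Eq. (3) over paths stopped at $(a,b)$. Then $f(0,b)=1$ and

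$$(1+ab/g)f(a,b)=f(a-1,b)+f(a,b+1).\tag{8}$$

Every path meets the diagonal once, so $F=\sum_jF_j$ with $F_j=(1+j^2/g)f(j,j)^2$.

Let $\Pi_r$ be a Poisson process of unit rate. Then

$$f(a,b)=\frac{\mathbb E\,Y_b^a}{a!},\qquad Y_b=\int_0^\infty\exp\Big[-\frac1g\int_0^s(b+\Pi_r)\,dr\Big]ds.\tag{9}$$

To see this, write $Y_b^a/a!$ as an integral over $s_1<\dots<s_a$. The pair $(\#\{i:s_i>r\},\,b+\Pi_r)$ runs backwards along a path. Integrating over the time spent at each point gives its factor in Eq. (3).

For $b\ge1$, $Y_b$ decreases with $b$, and rescaling $s$ shows that $bY_b$ increases. Also

$$Y_b\le g/b,\qquad \mathbb EY_b\ge cg/(b+\sqrt g),\tag{10}$$

the second by Jensen's inequality. We shall need

$$\mathbb EY_b^{a+1}/\mathbb EY_b^a\le CG^2/(b+G)\qquad(a\le b,\ b\ge1).\tag{11}$$

For $b\ge\sqrt g$ this follows from Eq. (10). Otherwise put $m=\lceil\sqrt g\rceil$. By log-convexity of moments, the ratio is at most $\|Y_b\|_{2m}^2/\mathbb EY_b$. Now $Y_b$ is at most $g/m$ plus the $m$th jump time of $\Pi$. Hence $\|Y_b\|_{2m}\le4m$, which proves Eq. (11).

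Equation (10) gives $f(j,j)\le(eg/j^2)^j$, so $F_j\le Ce^{-2j}$ for $j\ge3G$. Thus $F$ is finite, and it is increasing term by term. For small $g$ we have $F_0=1$ and $F_1=g+O(g^2)$, while the other terms total $O(g^3)$.

For a constant $C_1\le1/\delta$, splitting the sum at $j=3G$ and using $F\ge1$ gives

$$\sum_{j\le A}F_j\,e^{\pm C_1j^2/N}=F\,e^{O(G^2/N)}.\tag{12}$$

### B. Behavior at Large $g$

Fix $R\ge1$. Paths meeting the diagonal beyond $3G$ contribute $O(1)$. Any other path crosses the line $b-a=\lceil R\sqrt g\rceil$ at a point with $a\le3G$.

Replace the part before that point by the single path that leaves the axis at height $b$. Since $f(a,b)\le(g/b)^a/a!$, this lowers the sum by at most a factor

$$\prod_{i=1}^a\Big(1+\frac g{ib}\Big)\le e^{2\sqrt{ag/b}}\le e^{CG/\sqrt R}.$$

Do the same at the other end. We may then sum over paths that leave the axes only within a square of side $(R+3)\sqrt g+O(1)$.

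After rescaling by $\sqrt g$, the logarithm of the weight is a continuous functional of the path. Stirling's formula on polygonal approximations, as in Mogulskii's theorem [7], gives the limit (6) restricted to this square. Letting $R\to\infty$ gives $\kappa$.

Maximizing $(eg/j^2)^{2j}$ over $j$ gives $\kappa\le4e^{-1/2}$. For the lower bound, the integrand of Eq. (6) is at least

$$\alpha+\beta-1-\alpha\ln\alpha-\beta\ln\beta-ab.$$

Take $a(s)=b(-s)=r\ln(1+e^{1+s/r})$, cut off far out. This gives $\kappa\ge(2+\pi^2/3)r-I(2)r^3$, where

$$I(d)=\int\ln(1+e^{s+d})\ln(1+e^{-s})\,ds.$$

At $d=0$, $I$ and its first three derivatives equal $2\zeta(3)$, $\pi^2/6$, $1$ and $1/2$. The fourth derivative is the autocorrelation of the logistic density, which is at most $1/6$. Thus $I(2)<8.48$, and $r=0.45$ gives $\kappa>1.6$. This proves Theorem 2.

## IV. A WALL CONFINED TO ONE SITE

For $n\in\mathbb Z_{2L}$ let

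$$\mathcal D_n=\{y_{n-1}\ge1-2\delta,\ \ y_{n+1}\le-1+2\delta\}.$$

Let $u_n\ge0$ be the normalized ground state of $\mathcal H$ restricted to $\mathcal D_n$, and let $\lambda$ be its energy. We write $u=u_0$.

Let $\mathcal H_s$ be the restriction to $\mathcal D_0$ with the field on sites $-1,1,2$ multiplied by $s$. Its ground energy is $\lambda_s$, so $\lambda_1=\lambda$.

### A. Energy Bounds

Put $x_n=(1-|y_n|)/2$, so that $U_n\ge\max(x_n,x_{n+1})$. The matrix elements $\sqrt{(m+1)(N-m)}/N$ of $X$ and the Schwarz inequality give, in any state,

$$\langle X_n\rangle\le C\langle x_n\rangle^{1/2}.\tag{13}$$

Let $e_m$ be the ground energy of a free chain of $m$ spins. Let $e_m^+$ and $e_m^-$ be its ground energies between equal and opposite fixed spins. We claim that

$$e_m\le e_m^+\le e_m+Ch^2.\tag{14}$$

In the free ground state, measure $y$ on the four sites around a bond $j$. Put spins $j,j+1$ at the pole nearest to spin $j-1$. Reverse all later spins if spin $j+2$ has the opposite sign. This sets $U_j$ to zero, raises no other bond, and removes the kinetic energy of at most four spins.

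The variational principle and Eq. (13) now give $\max_j\langle U_j\rangle\le Ch\max_j\langle U_j\rangle^{1/2}$. Hence $\langle U_j\rangle\le Ch^2$ and $\langle X_j\rangle\le Ch$. Measuring the end spins and attaching fixed spins of the same signs therefore costs at most $Ch^2$. Finally, $e_m^+\le e_m^-$ by the Perron–Frobenius argument in the $S_x$ basis. This proves Eq. (14).

Let $\psi$ be the ground state of sites $3,\dots,L-2$ with spins $-1$ and $2$ fixed at $y_{-1}=1$, $y_2=-1$. The trial state with $y_1=-1$, spin 0 in $\Phi$ and the rest in $\psi$ gives

$$\lambda_s\le\lambda_*:=e^+_{L-4}+1-h/2.$$

In $\mathcal D_0$, the five bonds touching sites $-1,\dots,2$ total at least $1+(1+y_0)x_{-1}+(1-y_0)x_1+x_2$. Eliminate spins $-1$ and $2$ by Eq. (13). For $0\le s\le2$ this gives

$$\mathcal H_s-\lambda_*\ge\frac h2\Big[1+\frac{ab}g-X_0-sX_1-Ch-C\sqrt\delta\,\mathbf 1(y_0<-\tfrac12)\Big].\tag{15}$$

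Eliminating spin 1 as well gives

$$\mathcal H_s-\lambda_*\ge\frac h2\Big[1-X_0-Ch-C\sqrt\delta\,\mathbf 1(|y_0|>\tfrac12)\Big].\tag{16}$$

Gross's logarithmic Sobolev inequality on the cube [8] implies $1-X\ge V-N^{-1}\ln\langle\Phi,e^{NV}\Phi\rangle$ for any function $V(y)$. Take $V=\mathbf 1(|y|>1/4)/64$. The event $|y|>1/4$ has probability at most $2e^{-N/32}$ in $\Phi$, so

$$\mathcal H_s-\lambda_*\ge ch\,\mathbf 1(|y_0|>\tfrac14)-Ch\bar h.\tag{17}$$

Thus $\lambda_s=\lambda_*+O(h\bar h)$. Since $\lambda_s$ is concave and decreasing, also $\lambda_s'=O(h\bar h)$ on $[0,1]$.

### B. The Gap

We show that, uniformly in $L$,

$$\mathcal H_s\ \text{has a simple ground state and a gap at least}\ \gamma=ch/N\qquad(0\le s\le1).\tag{18}$$

The tool is Yarotsky's expansion [9]. We repeat his argument because our system is not translation invariant.

**Lemma.** *On a ring of finite-dimensional cells, let $\mathcal K=\sum_i(\mathfrak h_i+D_i+V_i)$, with all terms self-adjoint. Suppose that:*

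* *$\mathfrak h_i$ acts on cell $i$, annihilates a unit vector $\Omega_i$, and satisfies $\mathfrak h_i\ge\gamma_0Q_i$, where $Q_i=1-|\Omega_i\rangle\langle\Omega_i|$;*
* *$D_i$ and $V_i$ act on cells $i-1,i,i+1$;*
* *$D_i$ commutes with every $Q_j$ and annihilates $\Omega=\otimes_j\Omega_j$, and $\sum D_i\ge-0.9\sum\mathfrak h_i$;*
* *$\pm V_i\le\epsilon(\gamma_0+\mathfrak h_{i-1}+\mathfrak h_i+\mathfrak h_{i+1})$.*

*If $\epsilon$ is below an absolute constant, the ground state is simple and not orthogonal to $\Omega$, and the gap is at least $c\gamma_0$.*

*Proof.* Set $\gamma_0=1$, and let $\mathcal K(z)$ have $z_iV_i$ in place of $V_i$. Write $e^{-T\mathcal K}=\sum_{I,E}T_{I,E}$, where

$$T_{I,E}=\sum_{I'\subset I}(-1)^{|I\setminus I'|}e^{-T\mathcal K(\mathbf 1_{I'})}P_E.$$

Here $P_E$ specifies that, among the cells not touched by $I$, exactly those in $E$ have $Q=1$.

Let $z$ be supported in $I$ with $|z_i|\le1/(60\epsilon)$. On the range of $P_E$ we have ${\rm Re}\,\mathcal K(z)\ge|E|/20-|I|/60$. The Schwarz lemma in each $z_i$ gives

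$$\|T_{I,E}\|\le(120\epsilon\,e^{T/60})^{|I|}e^{-T|E|/20}.$$

Choose $T$ large and then $\epsilon$ small.

Now expand $\langle v,e^{-nT\mathcal K}v'\rangle$ for product vectors whose factors are $\Omega_i$ or orthogonal to it. The weights factorize over connected space-time sets of touched or excited cells, since all other cells are projected onto $\Omega_i$. The weights are exponentially small in the size of these sets, so the cluster expansion converges [10].

A cluster joining the initial and final times has size at least $n$. The matrix element is therefore $e^{-nTE_0}[\bar c_vc_{v'}+O(e^{-n})]$, with $c_\Omega\ne0$. The implied constant may depend on the ring, but the rate does not. This proves the lemma. ∎

*Choice of cells.* For $1\le n\le L-2$, let $\tau_n=1$ if spins $n,n+1$ have opposite signs, and $\tau_n=0$ otherwise. The exchange energy in $\mathcal D_0$ is

$$1+y_0(x_{-1}-x_1)+\sum_{n=1}^{L-2}\big(x_n+x_{n+1}-2x_nx_{n+1}+\tau_n|y_ny_{n+1}|\big).$$

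We enlarge the space by allowing $\sum\tau_n$ to be odd. For integer $S$ we also give the state $y_n=0$ two copies, one for each sign. The physical state is their symmetric combination, and $X_n$ annihilates the other combination.

The cells, in order, are the central block $\{-1,0,1\}$ and $\tau_1,x_2,\tau_2,\dots,x_{L-2},\tau_{L-2}$. Outside the block, $X_n$ is its restriction to a hemisphere plus a bounded remainder. The remainder acts on $\tau_{n-1},x_n,\tau_n$ and is supported where $|y_n|\le2/N$.

*Mean field.* In the quadratic terms put $x_n=\bar x_n+\xi_n$ for $n\neq0$, and $y_0=\bar y+\xi_0$. The linear term on site $n\ne0$ has coefficient

$$\beta_n=2-2\bar x_{n-1}-2\bar x_{n+1}\quad\text{outside the block},\qquad\beta_{\pm1}=1\mp\bar y-2\bar x_{\pm2}.$$

We require $\bar x_n$ and $\bar y$ to be the averages in the resulting unrestricted one-spin ground states. Brouwer's theorem gives a solution with $0\le\bar x_n\le h^2$ and $|\bar y|\le2h$.

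Up to constants, the one-spin Hamiltonians are $\omega_n\nu_n$. Here $N\nu_n$ counts spin deviations from a tilted axis, $\omega_0\ge h$, and $\omega_n\ge\beta_n$ otherwise. For $n\ne0$,

$$\xi=\nu\cos\theta+p\sin\theta,\qquad|\sin\theta|\le2h,$$

where $Np$ is a transverse spin component. The spin algebra gives

$$p^2\le\nu+1/N,\qquad|\langle p\rangle|\le\langle\nu\rangle^{1/2}.\tag{19}$$

In particular $\xi_n^2\le C(\nu_n+1/N)$, and the same holds for $n=0$.

By Chebyshev's inequality, cutting a one-spin ground state off at $x=\delta$ or $x=1/2$ raises its energy by at most $Ch^3/(N\delta^2)\le h^2/N$.

*Outer cells.* Let $\mathfrak h_n$ be $\omega_n\nu_n$ restricted to the hemisphere, minus its lowest eigenvalue. Then $\mathfrak h_n\ge Q_n/N$.

We have $\xi^2\le2\nu^2+8h^2(\nu+1/N)$. Apply the operator monotone, subadditive function $2z/(1+4z)$. It is at least $z$ for $z\le1/4$, and at most $\min(2z,\sqrt z/2)$. On the hemisphere this yields $\xi^2\le\nu/\sqrt2+16h^2(\nu+1/N)$. Hence

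$$Q\xi^2Q\le0.36\,\mathfrak h,\qquad\|\xi-Q\xi Q\|\le Ch/\sqrt N.\tag{20}$$

Equation (19) also gives $\pm Q\xi Q\le C(1+h\sqrt N)\mathfrak h$. For a sign cell we take $\mathfrak h=\tau_n/90$.

*Central cell.* Its Hamiltonian is $\omega_0\nu_0+\sum_\pm(\omega_{\pm1}\nu_{\pm1}\mp\xi_0\xi_{\pm1})$. At fixed $y_0$, the average of either summand is at least

$$(1-|y_0|-Ch^2)\langle\nu\rangle-2h|\xi_0|\langle\nu\rangle^{1/2}\ \ge\ h\langle\nu\rangle-C\sqrt\delta\,h\,\xi_0^2.$$

For $|y_0|\le1/2$, the last step follows by completing the square. Otherwise it follows from $\langle\nu\rangle\le2\delta$ and $|\xi_0|\ge1/4$.

The block Hamiltonian is therefore at least $\frac h2(\nu_{-1}+\nu_0+\nu_1)-C\sqrt\delta\,h/N$. A product trial state has energy at most $2h^2/N$. After subtracting the ground energy we obtain an operator $\mathfrak h_c$ with gap at least $\gamma_0=h/(4N)$, and $h\xi_{\pm1}^2\le C(\mathfrak h_c+\gamma_0)$.

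*Interactions.* Four kinds of terms remain. Primes refer to a neighboring spin.

1. From $-2\xi\xi'$ on an outer bond, put $-2Q\xi Q\otimes Q'\xi'Q'$ into $D$. It is at least $-0.36(\mathfrak h+\mathfrak h')$. By Eq. (20) and the bound following it, the rest is a term $V$ with $\epsilon=O(h)$.
2. From $\tau(|yy'|-1/90)$, put the part diagonal in $Q,Q'$ into $D$. Since $|yy'|-1/90\ge-0.1(\xi^2+\xi'^2)$, this part is at least $-0.036(\mathfrak h+\mathfrak h')-Ch^2\tau$. The rest is bounded by $Ch\tau$. Next to the block, first replace $|y_{\pm1}|$ by 1, with error at most $2\delta\tau$.
3. The term $-2\xi_1\xi_2$ is bounded by $2\delta\nu_2+2\sqrt h\,(h\xi_1^2+\nu_2)$, by Eq. (19). It goes into $V$, as does its mirror image.
4. The kinetic remainder is bounded by $Ch\xi_n^2$ and goes into $V$.

Thus $\sum D_i\ge-0.8\sum\mathfrak h_i$ and $\epsilon=O(\delta+\sqrt h)$, so the lemma applies.

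The ground state overlaps $\Omega$, so $\sum\tau_n$ is even in it. It is nonnegative, so it is symmetric in the doubled states. It is therefore physical, and Eq. (18) follows.

At $s=0$ the variables $x_{\pm1},x_2,\tau_1$ are conserved, and they vanish in $\Omega$. The ground state of $\mathcal H_0$ is consequently the trial state of Sec. IV A.

### C. Decay of the Wave Function

Suppose a function $W$ changes by at most $w_j$ under a step of spin $j$. The eigenvalue equation gives the Agmon inequality

$$\langle e^Wu,(\mathcal H-\lambda)e^Wu\rangle\le\frac h2\sum_j(\cosh w_j-1)\,\|e^Wu\|^2.\tag{21}$$

We use it three times. First, Eq. (17) with $W=cN(|y_0|-1/4)_+$ gives

$$\|\mathbf 1(|y_0|>\tfrac12)u\|\le Ce^{-cN}.\tag{22}$$

Second, consider a bond $1\le j\le L-2$. Put $\tilde U_j=U_j$, except that $x_{\pm1}$ is subtracted on the two end bonds. In any state, reset to zero the outer cells $x_j,x_{j+1}$ and the adjacent sign cells. The exchange energy falls by at least $\tilde U_j$, and at most four kinetic terms change.

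Since $\lambda$ is the minimum over the enlarged space, it follows that $\mathcal H_1-\lambda\ge\tilde U_j-4h$. Taking $W=(2N/\delta)(\tilde U_j-\delta/2)_+$ gives

$$\|\mathbf 1(\tilde U_j\ge\delta)u\|\le Ce^{-N}.\tag{23}$$

Third, the gap implies ${\rm Var}(y_j)\le C/N$ in the state $u$. Also $\langle U_j\rangle\le\delta+4h$. Hence $\langle y_j\rangle\langle y_{j+1}\rangle\ge0.9$, and by induction $\langle y_j\rangle\le-0.9$ for $1\le j<L$.

For $2\le m\le L$ take $W=c\sqrt{N/m}\,\big(\sum_{0<j<m}(y_j+\frac12)\big)_+$. It vanishes with probability at least $1/2$, by Markov's inequality. Equations (18) and (21) give ${\rm Var}(e^W)\le\frac14\langle e^{2W}\rangle$. These two facts bound $\langle e^{2W}\rangle$ by a constant, so

$$\Big\|\mathbf 1\Big(\sum_{0<j<m}y_j\ge-\frac{m-1}4\Big)u\Big\|\le Ce^{-c\sqrt{Nm}}.\tag{24}$$

## V. THE HOPPING MATRIX ELEMENT

The vector $r_n=(\lambda-\mathcal H)u_n$ is nonnegative, has norm at most $h$, and lies one step outside $\mathcal D_n$. As in the interaction matrix method [5], define

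$$t=\langle u_1,r_0\rangle.$$

The reflection $y_n\to-y_{1-n}$ exchanges $u_0$ with $u_1$ and $a$ with $b$, and it preserves $\psi$.

### A. Reduction to Two Spins

Let $z$ denote all spins other than 0 and 1. We use a quadratic mean for upper bounds and a geometric mean for lower bounds:

$$\phi(a,b)=\|u(a,b,\cdot)\|,\qquad\ell(a,b)=\exp\sum_z\psi(z)^2\ln\frac{u(a,b,z)}{\psi(z)}.$$

Both vanish for $a>A$. By the Schwarz and Jensen inequalities, the overlap of $u_0(a,b,\cdot)$ with $u_1(a',b',\cdot)$ lies between $\ell(a,b)\ell(b',a')$ and $\phi(a,b)\phi(b',a')$.

Put $\mathcal L=1+ab/g-X_0-X_1$. Apart from the displayed hopping terms, Eq. (15) holds at fixed $a,b$. The eigenvalue equation and the Schwarz inequality therefore give

$$\mathcal L\phi\le\big[Ch+C\sqrt\delta\,\mathbf 1(b>3N/4)\big]\phi.\tag{25}$$

For $\ell$, drop the hopping of spins $-1,2$ from the eigenvalue equation, divide by $u$, and average with $\psi^2$. The remaining chain contributes at most $e^+_{L-4}$, by the arithmetic–geometric mean inequality on each hopping term. This is the Donsker–Varadhan bound [11]. Jensen's inequality for the hopping of spins 0 and 1 then gives

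$$(\mathcal L+C\bar h)\ell\ge0.\tag{26}$$

We next find $\phi$ and $\ell$ near the bottom of the well. Let $T=(N/2)\ln(1/\bar h)$. Writing the spin as $N$ spins $\frac12$ shows that the kernel of $e^{-T(1-X)}$ lies between $(1-\bar h)^N$ and $(1+\bar h)^N$ times $\Phi(b)\Phi(b')$.

By Eq. (16), the norm $\varphi(b)$ of $u$ at fixed $b$ obeys $(1-X_0-Ch)\varphi\le\mathbf 1(|y_0|>\frac12)\varphi$. Duhamel's formula and Eq. (22) give $\varphi\le e^{C\rho}(\Phi+e^{-cN})$.

Set $M=\lfloor N/2\rfloor$ and $B=\lfloor(\frac12-c_1)N\rfloor$, with $c_1$ a small absolute constant. Then

$$\phi(a,b)\le e^{C\rho}\,\Phi(\min(b,M))\qquad(b\ge B).\tag{27}$$

For the lower bound we use an entropy argument in the spirit of Nash [12]. Let $v_s$ be the ground state of $\mathcal H_s$, and put $\Gamma_s=\ln(u/v_s)$ and $\Sigma(s)=\sum v_s^2\Gamma_s$. Then $\Sigma(1)=0$ and

$$|\Sigma'(s)|\le2\|\partial_sv_s\|\,({\rm Var}_s\Gamma_s)^{1/2}.$$

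Perturbation theory gives $\|\partial_sv_s\|^2\le-\lambda_s''/(2\gamma)$. The gap and the inequality $d^2\le2\cosh d-2$ give

$$\gamma\,{\rm Var}_s\Gamma_s\le\sum_{\{\sigma,\sigma'\}}|\mathcal H_{\sigma\sigma'}|\,v_s(\sigma)v_s(\sigma')\big[2\cosh(\Gamma_s(\sigma)-\Gamma_s(\sigma'))-2\big],$$

where the sum is over neighboring configurations in $\mathcal D_0$. The right side equals

$$\langle v_s,(\mathcal H-\lambda)v_s\rangle=\lambda_s+(1-s)\lambda_s'-\lambda\le Ch\bar h.$$

Integration over $s$ yields $|\Sigma(0)|\le Ch\bar h/\gamma\le CN\bar h$.

Now $\Sigma(0)=\sum_b\Phi(b)^2\ln[\ell(0,b)/\Phi(b)]$, so $\langle\Phi,\ell(0,\cdot)\rangle\ge e^{-CN\bar h}$. Equation (26) at $a=0$ gives $\ell(0,\cdot)\ge e^{-T(1-X_0+C\bar h)}\ell(0,\cdot)$. Hence

$$\ell(0,b)\ge e^{-C\rho}\,\Phi(b).\tag{28}$$

### B. Comparison Functions

Define

$$\Psi(a,b)=\Phi(b)\binom Na^{1/2}\,\mathbb E(Y_b/N)^a,\qquad\eta_b=\frac{G^2}{N(b+G)}.$$

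For $a\le A$ and $a<b\le M$, the four neighbors contribute to $(X_0+X_1)\Psi/\Psi$ as follows. The bounds come from Sec. III A.

| Neighbor | Contribution | Bound |
|---|---|---|
| $(a-1,b)$ | $p$ | $p\ge ab/g$ |
| $(a+1,b)$ | $p'$ | $p'\le C\eta_b$ |
| $(a,b+1)$ | $(1-b/N)q$ | $\max(1/e,\,1-a/b)\le q\le1$ |
| $(a,b-1)$ | $(b/N)q'$ | $1\le q'\le1+4a/b$ |

Here $p$, $q$ and $q'$ are the ratios of $f$ at the neighbor to $f(a,b)$. Equation (8) says that $p+q=1+ab/g$.

For a large absolute constant $K$, set $\Psi_\pm=\Psi e^{\pm\Theta}$, where

$$\Theta=a\epsilon_b+K\sum_{b'=b}^M\eta_{b'},\qquad\epsilon_b=\frac{KG+b}N.$$

For $b>M$ put $\Psi_+(a,b)=\Psi_+(a,M)$. Expanding the exponentials gives

$$\pm\frac{\mathcal L\Psi_\pm}{\Psi_\pm}\ge\frac{\epsilon_b\,ab}{2g}+K\eta_b\Big[\Big(1-\frac bN\Big)q-\frac{b+1}Nq'\Big]-C\Big(\eta_b+\frac aN\Big).$$

The square bracket is at least $0.8/e-0.2-9\delta$ for $b\le N/5$, and at least $2c_1-14\delta$ for $N/5\le b\le B$. If $b\ge G$, the first term is at least $Ka/(2N)$. If $b<G$, then $a/N\le2\eta_b$. Therefore

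$$\pm\mathcal L\Psi_\pm\ge cK(\eta_b+a/N)\Psi_\pm\qquad(a<b\le B).\tag{29}$$

We use two consequences.

(i) The margin in Eq. (29) absorbs the terms of order $\bar h$ in Eqs. (25) and (26), because $\bar h\le4\eta_b$. It also allows us to delete or triple the contributions of neighbors on the diagonal or at $a=A+1$, since these are at most $C(\eta_b+a/N)$.

(ii) If $b\ge B$ and $a\ge KhN$, the term $\epsilon_bab/(2g)$, with $b$ capped at $M$, is at least $K/8$. It then exceeds all the other terms, including the hopping in $b$ and the right side of Eq. (25).

Let $\sigma_j^\pm$ be the part of $(X_0+X_1)\Psi_\pm$ at $(j,j)$ that comes from neighbors with $a<b$. By Eq. (8),

$$\sigma_j^\pm=(1+j^2/g)\,\Psi_\pm(j,j)\,e^{O((j+G)/N)}.$$

Also $\Psi(j,j)=2^{-N/2}f(j,j)e^{O(j^2/N)}$ and $\sum_b\eta_b=O(\rho)$. Equation (12) now gives

$$\sum_{j\le A}\frac{(\sigma_j^\pm)^2}{1+j^2/g}=2^{-N}F(g)\,e^{O(\rho)}.\tag{30}$$

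### C. Upper Bound

The symmetric function $\tilde\phi(a,b)=\phi(a,b)+\phi(b,a)$ obeys Eq. (25) for $a\le\min(b,A)$. Let $Z$ be the maximum of $\tilde\phi/\Psi_+$ over $a<b$, $a\le A$. On the diagonal, symmetry gives

$$\tilde\phi(j,j)\le\frac{2Z\sigma_j^+}{1+j^2/g-Ch}\le3Z\Psi_+(j,j).\tag{31}$$

By (i) and (ii), Eq. (25) would fail at the maximizing point unless $b\ge B$ and $a<KhN$. At such points Eq. (10) gives

$$\Psi_+\ge(ch)^a\,\Phi(\min(b,M))\ge e^{-C\rho}\,\Phi(\min(b,M)).$$

Thus $Z\le e^{C\rho}$, by Eq. (27).

Let $P=\mathbf 1(a\ge b)$. Then

$$\langle u_1,[\mathcal H,P]u_0\rangle=\langle u_1,Pr_0\rangle-\langle r_1,Pu_0\rangle=t+O(he^{-N}).$$

The error comes only from configurations with $x_{-1}>\delta$ or $x_2>\delta$, and Eq. (23) bounds it.

The commutator connects the diagonal to its neighbors with $a<b$. Drop its negative terms and use Eqs. (30) and (31). This gives

$$t\le\tfrac h2\,2^{-N}F(g)\,e^{C\rho}.$$

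We also need a bound on $r_0$. In the square $a,b\le A$, every matrix element of $X$ is at most $\sqrt{2\delta}$. By Eq. (25), the maximum of $e^a\phi$ over $b\le a\le A$ is therefore on the diagonal. Equation (31) and $f(j,j)\le(eg/j^2)^j$ give

$$\phi(A,b)\le2^{-N/2}e^{-A+C\rho+CG}\qquad(b\le A).$$

For $b>A$, Eq. (10) gives $\phi(A,b)\le Z\Psi_+\le e^{CN}(h/\delta)^A\le e^{-N}$. The other face of $\mathcal D_0$ is the mirror image of this one. Hence

$$\|r_0\|^2\le h^2\,2^{-N}e^{-\delta N}.\tag{32}$$

### D. Lower Bound

Consider the minimum of $\ell/\Psi_-$ over $a<b\le B$, $a\le A$. By Eq. (26), (i) and (ii), it is attained at $b=B$ with $a<KhN$.

At these points keep only the neighbor $(a-1,B)$ in Eq. (26), and iterate. This gives

$$\ell(a,B)\ge\binom Na^{1/2}a!\,(CN)^{-a}\,\ell(0,B).$$

On the other hand, $\Psi_-(a,B)\le\binom Na^{1/2}h^a\Phi(B)$. Since $a!/(ChN)^a\ge e^{-ChN}$, Eq. (28) shows that $\ell\ge e^{-C\rho}\Psi_-$ throughout the region.

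Let $\mathcal G$ be the inverse of $\mathcal L+C\bar h$ on the square $a,b\le A$. It is a convergent sum over paths with positive weights. Let $\mu$ be the source on the row $b=A$ given by $\mu(a,A)=X_{A,A+1}\,\ell(a,A+1)$, and let $\mu^*$ be its mirror image.

Equation (26) gives $\ell\ge\mathcal G\mu$. Keeping only the face $a=A+1$ in the definition of $t$, we obtain

$$t\ge\tfrac h2\langle\mu^*,\ell\rangle\ge\tfrac h2\langle\mu^*,\mathcal G\mu\rangle.$$

Retain the paths that visit the diagonal exactly once. The sum over their first halves solves $(\mathcal L+C\bar h)v=0$ for $a<b\le A$, with $v=0$ on the diagonal and $v=\ell$ at $b=A+1$. By (i) and the maximum principle, $v\ge e^{-C\rho}\Psi_-$. The second halves are mirror images of the first. Therefore

$$t\ge\frac h2\,e^{-C\rho}\sum_{j\le A}\frac{(\sigma_j^-)^2}{1+j^2/g}.$$

Together with Eq. (30) and the upper bound, this proves Eq. (5).

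## VI. THE LOW-LYING SPECTRUM

From here on, constants may depend on the fixed number $\delta$.

### A. Counting the States

A very long chain contains reversed spins far from the wall, so some care is needed to locate the wall. We do this by repeated bisection.

If $\sum\chi_\alpha^2=1$, the IMS localization formula [13] reads $\mathcal H=\sum\chi_\alpha\mathcal H\chi_\alpha-\mathcal R$, where

$$\mathcal R_{\sigma\sigma'}=\tfrac12|\mathcal H_{\sigma\sigma'}|\sum_\alpha[\chi_\alpha(\sigma)-\chi_\alpha(\sigma')]^2.$$

Regard $y$ as a step function on the line, and let $m(I)$ be its mean over an interval $I$. An interval of length $2L$ has mean zero.

Given $I$ of length $l$, put $n_l=\lceil l^{1/4}\rceil$ and take $n_l+1$ equally spaced subintervals $I'$ of length $l/2$. By the intermediate value theorem, one of them has $|m(I')|\le|m(I)|+1/n_l$. Define $\chi_{I'}$ by normalizing the weights

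$$\Big[1-n_l\Big(|m(I')|-\min_{I''}|m(I'')|\Big)\Big]_+.$$

On the support of $\chi_{I'}$ we have $|m(I')|\le|m(I)|+2/n_l$.

One spin step changes a mean by at most $C/(Nl)$, and at most $Cl$ spins matter. Hence

$$\|\mathcal R\|\le\frac{Chn_l^3}{N^2l}\le\frac{Ch}{N^2\,l^{1/4}}.$$

Iterate from $l=2L$ until $l$ is comparable to a large absolute constant. The errors form a geometric series and total at most $Ch/N^2$. Each final piece is supported where the mean of $y$ over a given block $\Lambda$ of bounded size is at most $2/3$ in modulus.

Let $U_\Lambda$ be the exchange energy inside $\Lambda$, and suppose that such a configuration has $U_\Lambda\le1$. Then $\sum_\Lambda x_j\le3/2$, so both signs occur well inside $\Lambda$. Some interior bond therefore has $y_jy_{j+1}\le0$.

This bond and its two neighbors cost at least $1+2x_jx_{j+1}$. Equality must hold, and all other bonds must vanish. In view of the bound on the mean, the configuration is $(1,\dots,1,y,-1,\dots,-1)$ or its negative. It thus lies in the interior of some $\mathcal D_n$.

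By compactness of $[-1,1]^\Lambda$, one further Lipschitz partition places each piece in some $\mathcal D_n$ or in $\{U_\Lambda>1+c\}$. Pieces of the second kind have energy at least $\lambda+c/2$. This follows from Eq. (14) and the bounds

$$\mathcal H\ge e_{L-|\Lambda|}+U_\Lambda-h|\Lambda|/2,\qquad\lambda\le e^+_{L-|\Lambda|}+1.$$

Merge the pieces belonging to $\mathcal D_n$ into one function $\chi_n$ by adding their squares. This can only decrease the entries of $\mathcal R$.

By Eq. (18), a state orthogonal to all $2L$ vectors $\chi_nu_n$ has energy at least $\lambda+\gamma-Ch/N^2$. Hence at most $2L$ levels lie below $\lambda+\gamma/2$.

### B. The Dispersion Relation

Let $2\le|m|\le L$. A configuration in $\mathcal D_0$ with $y_{m-1}>0>y_{m+1}$ has an additional broken bond near $m$. By Eq. (23), all scalar products of $u_0$ or $r_0/h$ with $u_m$ or $r_m/h$ are at most $Ce^{-N}$.

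They are also at most $Ce^{-c\sqrt{N|m|}}$. This follows from Eq. (24), on splitting configurations according to the sign of the magnetization between the two sites. The sum of these scalar products over $m$ is therefore at most $CNe^{-N}$, for every $L$.

For nearest neighbors, Eq. (22) gives $\langle u_0,u_{\pm1}\rangle\le Ce^{-cN}$. The state $v_k=(2L)^{-1/2}\sum_ne^{ikn}u_n$ thus satisfies

$$\|v_k\|^2=1+O(e^{-cN}),$$

$$\langle v_k,(\mathcal H-\lambda)v_k\rangle=-2t\cos k+O(Nhe^{-N}),$$

$$\|(\mathcal H-\lambda)v_k\|^2\le3\|r_0\|^2+CNh^2e^{-N}.$$

By Eq. (32), each momentum sector has a level exponentially close to $\lambda$. By Sec. VI A, these are the only levels below $\lambda+\gamma/2$.

Temple's inequality then shows that $E(k)$ differs from the Rayleigh quotient of $v_k$ by at most $C\|(\mathcal H-\lambda)v_k\|^2/\gamma$. Since $t\ge\frac h22^{-N}e^{-C\rho}$ and $\rho/N$ is small, every error is $O(te^{-cN})$. This proves Eq. (4) and completes the proof of Theorem 1.

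## VII. SUMMARY

1. For large $S$ and small $h$, the wall has an isolated cosine band whose width is given by Eq. (5). All bounds are uniform in $L$, so the limit of an infinite chain may be taken first.

2. As $S\to\infty$ in this range, the ratio of the width to $H2^{1-2S}$ tends to one if and only if $hS^2\to0$. At fixed $hS^2$ it tends to the sum over Young diagrams in Eq. (3).

3. At fixed field, the second spin starts to turn before the first has finished. This lowers the tunneling exponent by $\kappa\sqrt h$, with $\kappa$ given by the instanton problem (6). The static pinning energy has a relative correction of order $h^{1/3}$ [2,3], but Eq. (7) shows that the exponent has no term of that order.

4. We have not evaluated $\kappa$ in closed form or estimated $h_0$ and $L_0$. Fields near the critical value, the higher sub-bands and chains with fixed ends are not covered.
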